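# Short-Baseline Electron Neutrino Disappearance and Tritium Beta Decay with Any Number of Sterile Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillation interpretation of the Gallium anomaly in 3+N mixing schemes with arbitrary $N$. We derive an exact sum rule that gives the effective $\beta$-decay mass $m_\beta$ in terms of the survival probability alone. For any number and ordering of the masses, the BEST data require $m_\beta\geq0.21$ eV at $2\sigma$. We then show that the reactor spectral-ratio and KATRIN exclusions of the Gallium anomaly do not extend from 3+1 to 3+N mixing. We construct an explicit CPT-conserving mass spectrum that fits the six Gallium measurements with $\chi^2=4.7$. Its survival probability is exactly constant for $L/E\geq0.75$ m/MeV, so it changes no reactor spectral ratio. Its Tritium spectrum imitates a massless neutrino with the endpoint lowered by 31 meV, and we prove a uniform bound on the difference, which gives an expected $\Delta\chi^2<1$ for 259 days of KATRIN data. The conflict with the absolute reactor rates and with solar data is not removed.

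## I. Introduction

Three-neutrino mixing predicts no $\nu_e$ disappearance over a few meters at MeV energies. The GALLEX, SAGE and BEST [1] radioactive source experiments nevertheless find a deficit, whose significance is now about $5\sigma$ [2].

Giunti and Laveder [3] interpreted the early Gallium data, together with MiniBooNE, reactor and Tritium data, in the 3+1 scheme. They connected oscillations with $\beta$ decay through

$$
m_\beta^2=m_1^2+|U_{e4}|^2\Delta m^2,\qquad |U_{e4}|^2=\tfrac12\left(1-\sqrt{1-\sin^22\vartheta}\right). \tag{1}
$$

Their combined fit gave $\Delta m^2\simeq2\ \text{eV}^2$. At $2\sigma$, it predicted contributions of 0.06–0.49 eV to $m_\beta$ and 0.003–0.07 eV to the Majorana mass $m_{2\beta}$. They also found a tension between neutrino and antineutrino data, and considered CPT violation as a remedy.

The tension has since grown [4,5]. In the latest 3+1 analysis, the Gallium data conflict with the solar and KATRIN bounds at $3.0\sigma$, and at $3.8\sigma$ once reactor spectral ratios are added [5]. KATRIN alone excludes the Gallium best fit at 96.6% C.L. and challenges most of the allowed region [6]. The spectral-ratio and KATRIN bounds carry special weight because they need no absolute flux prediction.

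Damping by wave-packet separation or by decay weakens the reactor spectral bounds [7,8]. The closest work to ours is that of Banks, Kelly, McCullough and Zhou [9], who obtained damping from a top-hat band of sterile masses. Their probability still oscillates at reactors, and they did not analyze Tritium data. They asked whether other spectra could do better. We show that the reactor spectral signal can be removed entirely, while the KATRIN signal is brought below $1\sigma$.

We consider unitary mixing, vacuum propagation and exact CPT symmetry. Let $m_1$ be the lightest mass, and let $\mu$ be the probability measure that gives weight $|U_{ek}|^2$ to $s=m_k^2-m_1^2$. The survival probability of both $\nu_e$ and $\bar\nu_e$ is

$$
P(\tau)=\left|\int e^{-is\tau}d\mu(s)\right|^2,\qquad \tau=\frac{L}{2E}=2.534\,\frac{L/\text{m}}{E/\text{MeV}}\ \text{eV}^{-2}, \tag{2}
$$

and $m_\beta^2=m_1^2+\int s\,d\mu$. We allow $\mu$ to have a continuous part, and return to finite $N$ in Section VI. The solar and atmospheric splittings are neglected unless stated otherwise. All numbers below follow from closed formulas and published summary values. We have not refitted the reactor or KATRIN data.

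Section II derives the sum rule, and Section III describes the Gallium data. Sections IV and V construct spectra that are hidden from reactor and Tritium experiments, and Section VI evaluates one of them against the three data sets. Section VII gives predictions for the effective masses. Section VIII discusses the constraints that remain, and Section IX concludes.

## II. Survival Probability and Mass Spectrum

Suppose that the lightest states carry a weight $w_0=\mu(\{0\})>1/2$. Then, for any $N$,

$$
m_\beta^2=m_1^2-\frac1\pi\int_0^\infty\frac{\ln P(\tau)}{\tau^2}\,d\tau . \tag{3}
$$

The derivation uses the analyticity of the survival amplitude, a method that goes back to Khalfin [10].

Let $F(z)=\int e^{-zs}d\mu$. For $\text{Re}\,z\geq0$ we have $2w_0-1\leq|F(z)|\leq1$. Hence $\ln|F|$ is bounded and harmonic in the right half-plane, with continuous boundary values $\frac12\ln P(\tau)$. The Poisson formula gives

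$$
\ln F(z)=\frac z\pi\int_0^\infty\frac{\ln P(\tau)}{z^2+\tau^2}\,d\tau\qquad(z>0). \tag{4}
$$

Divide by $-z$ and let $z\to0$. The left side tends to $\int s\,d\mu$, and the right side converges monotonically. This proves Eq. (3), with the two sides finite or infinite together.

Since a Laplace transform determines its measure, Eq. (4) also shows that $P$ and $m_1$ fix the whole $\beta$ spectrum. For $N=1$, the condition $w_0>1/2$ is the choice of the sign of the square root in Eq. (1), so it cannot be dropped.

## III. Gallium Radioactive Source Experiments

Each source experiment measures $R=\langle P\rangle$, an average over the neutrino lines and the target volume. We use the ratios of Ref. [2] for the $(p,n)$ cross section, listed in Table I. The cross-section uncertainty is $^{+5.0}_{-1.3}\%$. A constant ratio fits the data with $\overline R=0.835^{+0.030}_{-0.048}$ [2], for which the tabulated values give $\chi^2=4.4$.

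| Experiment | Measured $R$ | Our scheme | $\chi^2$ |
|---|---|---|---|
| GALLEX Cr1 | $0.994\pm0.115$ | 0.810 | 2.56 |
| GALLEX Cr2 | $0.847\pm0.115$ | 0.810 | 0.10 |
| SAGE Cr | $0.991\pm0.125$ | 0.853 | 1.22 |
| SAGE Ar | $0.824\pm0.099$ | 0.858 | 0.12 |
| BEST inner | $0.825\pm0.031\pm0.022$ | 0.856 | 0.67 (both zones) |
| BEST outer | $0.799\pm0.029\pm0.025$ | 0.810 | |
| Total | | | 4.7 |

*Table I. Gallium data and the predictions of Section VI. The second BEST uncertainty is fully correlated between the two zones.*

We approximate the two small targets by spherical shells around a point source, so that $L$ is uniformly distributed. For SAGE we take $0.1\leq L\leq0.8$ m. For the inner zone of BEST we take $0.15\leq L\leq0.67$ m, which reproduces its radius and its mean path length in gallium, 0.52 m [1].

For a given radius and mean path length, the shell has the largest possible $\langle L\rangle$. The ${}^{51}$Cr lines near 0.75 and 0.43 MeV give about 95% and 5% of the captures. Therefore, for the inner zone of BEST,

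$$
\langle\tau\rangle\leq1.45\ \text{eV}^{-2},\qquad R\leq0.905\quad\text{at }2\sigma, \tag{5}
$$

where the limit on $R$ includes the cross-section uncertainty.

## IV. Reactor Experiments

Spectral-ratio experiments are insensitive to a constant factor in $P$. Among those used in Ref. [5], PROSPECT reaches the smallest $L/E$, about 0.8 m/MeV [11]. We therefore look for spectra with

$$
P(\tau)=P_\infty<1\quad\text{for all }\tau\geq\tau_0,\qquad \tau_0=1.90\ \text{eV}^{-2}, \tag{6}
$$

which corresponds to $L/E\geq0.75$ m/MeV.

Let $\rho$ be a probability density on $s>0$, and let $\rho^{*n}$ be its $n$-fold convolution. Consider the compound Poisson measure

$$
\mu_\lambda=e^{-\lambda}\left[\delta_0+\sum_{n\geq1}\frac{\lambda^n}{n!}\,\rho^{*n}\right], \tag{7}
$$

where $\delta_0$ is a unit weight at $s=0$. It is positive and normalized, with total sterile weight $1-e^{-\lambda}$. Its Fourier transform is $\exp[\lambda\int(e^{-is\tau}-1)\rho\,ds]$, so that

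$$
P(\tau)=e^{-2\lambda f(\tau)},\qquad f(\tau)=\int_0^\infty(1-\cos s\tau)\,\rho(s)\,ds . \tag{8}
$$

Pólya's theorem [12] states that a continuous even function, equal to 1 at the origin, convex on $[0,\infty)$ and vanishing at infinity, is the Fourier transform of a probability density. Thus any continuous concave $f$ with $f(0)=0$ and $f=1$ for $\tau\geq\tau_0$ has the form (8), with

$$
\rho(s)=\frac2\pi\int_0^{\tau_0}[1-f(\tau)]\cos s\tau\,d\tau\geq0 . \tag{9}
$$

Every such $f$ satisfies Eq. (6) to all orders in the mixing, with $P_\infty=e^{-2\lambda}$.

The standard oscillations can be restored exactly. Let $V$ be the usual $3\times3$ mixing matrix, and denote the points and weights of $\mu$ by $s_n$ and $w_n$, with $s_0=0$. Take states $(j,n)$ of squared mass $m_j^2+s_n$, with

$$
U_{e,(j,n)}=V_{ej}\sqrt{w_n},\qquad U_{a,(j,n)}=V_{aj}\,\delta_{n0}
$$

for the two other active flavors $a$. These three rows are orthonormal, and sterile rows complete them to a unitary matrix. The electron survival probability is then the three-neutrino one multiplied by $P(\tau)$. Hence the vacuum spectra of kilometer-baseline experiments also keep their shapes. As in Ref. [3], there is no short-baseline $\nu_\mu$ disappearance or $\nu_\mu\to\nu_e$ appearance.

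## V. Tritium Experiments

As in the KATRIN sterile search [6], we set $m_1=0$. Apart from a factor that depends only on the electron energy, which we absorb in the response function, the number of decays within $\varepsilon\geq0$ of the endpoint is proportional to

$$
I(\varepsilon)=\int(\varepsilon^2-s)_+^{3/2}\,d\mu(s),\qquad y_+=\max(y,0). \tag{10}
$$

We set $I=0$ for $\varepsilon<0$. A small mass changes $\varepsilon^3$ into $\varepsilon^3-\frac32m_\beta^2\varepsilon$ to first order. The endpoint energy is a free parameter of the KATRIN fit.

An integration by parts gives

$$
\int_0^\infty\left[(\varepsilon^2-m^2)_+^{3/2}-\varepsilon^3\right]\frac{4\delta}{\pi}\frac{dm}{m^2}=-3\delta\,\varepsilon^2 . \tag{11}
$$

To first order, a mixing density proportional to $1/m^2$ thus acts as a shift of the endpoint by $\delta$. Such tails occur in Kaluza-Klein towers, whose $\beta$ spectra were studied in Refs. [13,14].

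In $f$, this tail corresponds to a term proportional to $\sqrt\tau$. Equation (3) suggests choosing the rest of $f$ so that its integral against $\tau^{-2}$ vanishes. With $x=\tau/\tau_0$, we take

$$
f=\begin{cases}\alpha\sqrt x,&0\leq x\leq x_0,\\[2pt] \dfrac{x+x_0}{1+x_0},&x_0\leq x\leq1,\\[8pt] 1,&x\geq1,\end{cases}
\qquad x_0=e^{-2},\qquad \alpha=\frac{2\sqrt{x_0}}{1+x_0}=0.6481 . \tag{12}
$$

The linear piece is tangent to the square root at $x_0$. Hence $f$ is concave, and Section IV applies.

For this spectrum we now prove that, for every $\varepsilon$,

$$
|I(\varepsilon)-I_0(\varepsilon)|\leq\eta,\qquad I_0(\varepsilon)=(\varepsilon-\delta)_+^3-\tfrac32m_{\rm fit}^2\,(\varepsilon-\delta)_+, \tag{13}
$$

where

$$
\delta=\alpha\lambda\sqrt{\frac{\pi}{8\tau_0}},\qquad m_{\rm fit}^2=-\left(\frac8\pi-2\right)\delta^2,\qquad \eta=\frac{0.554\lambda+0.326\lambda^2+0.65\lambda^3}{\tau_0^{3/2}} . \tag{14}
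$$

We begin with three integrals of $h(x)=f-\alpha\sqrt x$. This function vanishes below $x_0$, equals $(\sqrt x-\sqrt{x_0})^2/(1+x_0)$ on $[x_0,1]$, and equals $1-\alpha\sqrt x$ above 1. It changes sign only at $x=\alpha^{-2}$. Because $\ln x_0=-2$, the two intervals contribute $2\alpha-1$ and $1-2\alpha$ to $\int hx^{-2}dx$. We obtain

$$
\int_0^\infty\frac{h\,dx}{x^2}=0,\qquad \int_0^\infty\frac{|h|\,dx}{x^2}=2\alpha^2<0.840, \tag{15}
$$

$$
\int_0^\infty\frac{|h|\,dx}{x^{5/2}}=\frac{2e(1-e^{-1})^3}{3(1+x_0)}+\frac23-\alpha+\frac{2\alpha^3}3<0.604 . \tag{16}
$$

Put $t=\varepsilon^2$. On continuous functions $g(t)$ that vanish for $t\leq0$, define $Dg=\rho*g-g$. By Eq. (7), $e^{\lambda D}$ is convolution with the probability measure $\mu_\lambda$. Therefore $I=e^{\lambda D}t^{3/2}$, and $e^{\lambda D}$ does not increase the supremum norm. We need the action of $D$ on $t$, $t^{3/2}$ and $\sqrt t$.

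First, $Dt=-M(t)$, where $M(t)=\int\min(s,t)\rho(s)\,ds$. We use

$$
\min(s,t)=\frac2\pi\int_0^\infty\frac{(1-\cos s\tau)(1-\cos t\tau)}{\tau^2}d\tau,\qquad \int_0^\infty\frac{1-\cos t\tau}{\tau^{3/2}}d\tau=\sqrt{2\pi t}.
$$

With Eq. (8), these give

$$
M(t)=\frac2\pi\int_0^\infty f(\tau)\frac{1-\cos t\tau}{\tau^2}d\tau=b\sqrt t+u(t),\qquad b=\alpha\sqrt{\frac{8}{\pi\tau_0}} . \tag{17}
$$

By Eq. (15), the remainder has no constant term:

$$
u(t)=-\frac2\pi\int_0^\infty h(\tau/\tau_0)\frac{\cos t\tau}{\tau^2}d\tau,\qquad |u|\leq\frac{0.535}{\tau_0}. \tag{18}
$$

Second, $t^{3/2}=\frac34\int_0^t(t-v)^{-1/2}v\,dv$, and $D$ commutes with this convolution. Equations (17) and (18) then give

$$
Dt^{3/2}=-\frac{3\pi}8bt+r(t),\qquad r(t)=\frac3{2\pi}\int_0^\infty\frac{h(\tau/\tau_0)}{\tau^{5/2}}\,k(t\tau)\,d\tau, \tag{19}
$$

with

$$
k(y)=\int_0^y\frac{\cos(y-v)}{\sqrt v}dv=\sqrt\pi\cos\left(y-\frac\pi4\right)-\frac1{\sqrt\pi}\int_0^\infty\frac{\sqrt p\,e^{-py}}{1+p^2}dp .
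$$

The second form follows by extending the $v$ integral to infinity and inserting $v^{-1/2}=\int_0^\infty(\pi p)^{-1/2}e^{-pv}dp$ in the part with $v>y$. The subtracted term is positive, and is bounded by both $\sqrt{\pi/2}$ and $1/(2y^{3/2})$. For $y\leq3\pi/4$ the cosine is nonnegative, so $|k|\leq\sqrt\pi$. For larger $y$ we have $|k|\leq\sqrt\pi+0.139$. Thus $|k|<1.92$, and Eq. (16) yields

$$
|r|\leq0.554\,\tau_0^{-3/2}. \tag{20}
$$

Third, Eq. (12) implies $f\leq\sqrt x$. By Eq. (17), the tail $G(s)=\int_s^\infty\rho$ therefore satisfies

$$
G(s)\leq\frac{M(s)}s\leq\sqrt{\frac8{\pi\tau_0s}},\qquad\text{so that}\qquad |D\sqrt t|=\int_0^t\frac{G(s)\,ds}{2\sqrt{t-s}}\leq\sqrt{\frac{2\pi}{\tau_0}} . \tag{21}
$$

For $0\leq\ell\leq\lambda$, now define

$$
Y_\ell=t^{3/2}-3\delta_\ell\,t+\frac{12}\pi\delta_\ell^2\sqrt t,\qquad \delta_\ell=\frac{\pi b\ell}8,
$$

so that $\delta_\lambda=\delta$. The terms proportional to $t$ and $\sqrt t$ cancel in

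$$
DY_\ell-\partial_\ell Y_\ell=r+3\delta_\ell u+\frac{12}\pi\delta_\ell^2\,D\sqrt t .
$$

Integrating the derivative of $e^{(\lambda-\ell)D}Y_\ell$ with respect to $\ell$ gives

$$
I-Y_\lambda=\int_0^\lambda e^{(\lambda-\ell)D}\left(DY_\ell-\partial_\ell Y_\ell\right)d\ell .
$$

By Eqs. (18), (20) and (21),

$$
|I-Y_\lambda|\leq\left(0.554\lambda+0.326\lambda^2+0.527\lambda^3\right)\tau_0^{-3/2}. \tag{22}
$$

Finally, $Y_\lambda-I_0$ increases from zero on $0\leq\varepsilon\leq\delta$, and for $\varepsilon\geq\delta$ it equals the constant $(12/\pi-2)\delta^3<0.123\,\lambda^3\tau_0^{-3/2}$. Adding this to Eq. (22) proves Eq. (13).

## VI. Combined Analysis

We take the spectrum defined by Eqs. (7), (9) and (12), with a total sterile weight of 10%:

$$
\lambda=0.1054,\qquad P_\infty=0.81,\qquad \tau_0=1.90\ \text{eV}^{-2}. \tag{23}
$$

**Gallium data.** The plateau begins at $L_0=0.75\,(E/\text{MeV})$ m. For a shell with $x_0L_0\leq L_1\leq L_0\leq L_2$,

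$$
R=\frac{(L_0/\gamma)\left[e^{-\gamma(x_0+L_1/L_0)}-P_\infty\right]+(L_2-L_0)P_\infty}{L_2-L_1},\qquad \gamma=\frac{2\lambda}{1+x_0}=0.1856 . \tag{24}
$$

We use $E=0.75$ MeV for ${}^{51}$Cr and $0.811$ MeV for ${}^{37}$Ar. The weak low-energy lines change $R$ by less than 0.002. The outer zone of BEST lies entirely on the plateau. For GALLEX we also set $R=P_\infty$, which is conservative because the few captures at $L<L_0$ move the prediction towards the data.

Table I shows the result, $\chi^2=4.7$ for six measurements, with no shift of the cross section. This is close to the value 4.4 of the best constant ratio. It depends little on the geometry: changing the inner radius of the BEST shell from 0.15 to 0.10 m adds less than 0.4.

**Reactor spectral ratios.** By Eq. (6), all predictions coincide with those of three-neutrino mixing. The difference in $\chi^2$ is zero, whatever the statistics and the energy resolution.

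**KATRIN.** Equation (14) gives

$$
\delta=31\ \text{meV},\qquad m_{\rm fit}^2=-5\times10^{-4}\ \text{eV}^2,\qquad \eta=0.024\ \text{eV}^3 . \tag{25}
$$

The mass term is negligible compared with the uncertainty of the measured value, $-0.14^{+0.13}_{-0.15}\ \text{eV}^2$ [15]. For comparison, the 3+1 Gallium best fit quoted in Ref. [6] has $m_\beta^2=0.12\ \text{eV}^2$. Its distortion grows linearly with $\varepsilon$ and reaches $1.8\ \text{eV}^3$ at 10 eV.

To bound the effect of the remainder, we assume only that the spectrometer response does not decrease with the electron energy. After an integration by parts, the rate at set point $i$ is

$$
n_i=B_i+\mathcal A\int\tilde I(y)\,dK_i(y). \tag{26}
$$

Here $B_i\geq B$ is the background and $\tilde I$ is $I$ convolved with the molecular final states. The constant $\mathcal A$ is an upper bound on the signal normalization, and $K_i$ is a positive measure of total weight at most one.

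KATRIN has an activity of up to $10^{11}$ Bq and an acceptance angle of $51^\circ$, and it uses at most 126 of 148 pixels [6]. The fraction of decays in the last eV, before final-state losses, is below $3\times10^{-13}$ [16]. The lowest background rate was about $0.12\ \text{s}^{-1}$ [15]. For 259 days we therefore take

$$
\mathcal A=4.8\times10^{-3}\ \text{s}^{-1}\text{eV}^{-3},\qquad B=0.11\ \text{s}^{-1},\qquad T=\sum_iT_i=2.24\times10^7\ \text{s}.
$$

More than half of the final-state probability lies below 5 eV of excitation, and at most $p_0=0.58$ lies below 15 eV [17]. For $y\leq15$ eV, Eq. (13) gives $|\tilde I-\tilde I_0|\leq p_0\eta$. For larger $y$ we have $|\tilde I-\tilde I_0|\leq\eta$ and $\tilde I_0>490\ \text{eV}^3$. In both cases

$$
(\tilde I-\tilde I_0)^2\leq(p_0\eta)^2\left(1+\mathcal A\tilde I_0/B\right).
$$

Let $n_i^0$ be the rate obtained from $I_0$. The Cauchy-Schwarz inequality in Eq. (26) gives $(n_i-n_i^0)^2\leq(\mathcal Ap_0\eta)^2n_i^0/B$. The expected separation between the two spectra is thus

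$$
\Delta\chi^2=\sum_iT_i\frac{(n_i-n_i^0)^2}{n_i^0}\leq\frac{(\mathcal Ap_0\eta)^2\,T}{B}<0.92 . \tag{27}
$$

This holds for any distribution of the measuring time. It takes no advantage of scattering losses, of the energy resolution, or of refitting the normalization and the background.

**Finite $N$.** A continuum is not essential. Round each $s$ down to a multiple of $\Delta$, and move all the weight above a cutoff $S$ to $S$. Since $\min(s,S)$ is subadditive in $s$, Eq. (21) gives

$$
\mu_\lambda(s>S)\leq\frac{\lambda M(S)}{S}<\frac{0.13\ \text{eV}}{\sqrt S}.
$$

The change of $P$ is at most $2\tau\Delta+4\mu_\lambda(s>S)$, and the change of $I$ is at most $\frac32\varepsilon\Delta$ for $\varepsilon^2\leq S$. Finite schemes therefore reproduce our results as closely as desired on bounded ranges of $\tau$ and $\varepsilon$. A cutoff at 10 keV keeps all states ultrarelativistic in oscillation experiments and changes $P$ by less than $10^{-4}$. This procedure needs many states, and we have not minimized their number.

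## VII. Predictions for Beta Decay and Neutrinoless Double-Beta Decay

We now return to a general spectrum. Following the idea of the Margolus-Levitin bound [18], we use $1-\cos y\leq0.725\,y$ for $y\geq0$. Together with the Cauchy-Schwarz inequality, this gives

$$
1-\sqrt R\leq\left\langle\int(1-\cos s\tau)\,d\mu\right\rangle\leq0.725\,\langle\tau\rangle\,(m_\beta^2-m_1^2). \tag{28}
$$

From Eq. (5),

$$
m_\beta\geq0.21\ \text{eV}\quad\text{at }2\sigma . \tag{29}
$$

Reference [3] found the same number from MiniBooNE and Gallium data in the hierarchical 3+1 scheme. Equation (29) holds for every $N$ and every mass ordering, and uses neither MiniBooNE nor antineutrino data.

For spectra that satisfy Eq. (6), the smallest possible mass can be determined almost exactly:

$$
\frac{\Lambda}{\tau_0}(1-P_\infty)\leq\inf\,(m_\beta^2-m_1^2)\leq\frac\Lambda{\tau_0}\ln\frac1{P_\infty},\qquad\Lambda=1.15777\ldots \tag{30}
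$$

Here $\Lambda$ is the lowest Dirichlet eigenvalue of $\sqrt{-d^2/dx^2}$ on $(-1,1)$ [19]. Equivalently, it is the minimum of $\int|q||\hat g(q)|^2dq\big/\int|\hat g(q)|^2dq$ over functions $g$ supported in that interval, where $\hat g$ is the Fourier transform. The two sides of Eq. (30) agree to first order in the deficit, so the constant is optimal.

For the lower bound, note that $P$ is the Fourier transform of the distribution of $q=s-s'$, with $s$ and $s'$ drawn independently from $\mu$. The weight of this distribution at $q=0$ is the large-$\tau$ mean of $P$, which is $P_\infty$. Hence $P-P_\infty$ is continuous and positive definite, and vanishes for $|\tau|\geq\tau_0$. By the Boas-Kac theorem [20], such a function is the autocorrelation of a square-integrable $g$ supported in $[-\tau_0/2,\tau_0/2]$. The rest of the distribution therefore has density $|\hat g|^2/2\pi$ and weight $1-P_\infty$. Since $s+s'\geq|q|$,

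$$
2(m_\beta^2-m_1^2)\geq\int|q|\,|\hat g|^2\frac{dq}{2\pi}\geq\frac{2\Lambda}{\tau_0}(1-P_\infty).
$$

For the upper bound, let $g$ be the real normalized ground state on $[-\tau_0/2,\tau_0/2]$, and use $\rho=|\hat g|^2/\pi$ in Eq. (7). Then $1-f$ is the autocorrelation of $g$, so Eq. (6) holds. The mean of $\mu_\lambda$ is $2\lambda\Lambda/\tau_0$, which is the right side of Eq. (30).

For $P_\infty=0.81$, the smallest $m_\beta$ lies between 0.34 and 0.36 eV, above the planned KATRIN sensitivity of 0.3 eV [6]. KATRIN can therefore test every exactly flat spectrum with this plateau whose masses are low enough to be described by $m_\beta$. The spectrum of Section VI escapes because of its tail, which makes the fitted mass differ from $m_\beta$.

For neutrinoless double-$\beta$ decay, suppose that the three standard neutrinos are the lightest. Using $1-\cos y\leq1.161\sqrt y$ and $\sqrt{s_k}\leq m_k$ in the first inequality of Eq. (28), we obtain

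$$
\sum_{k\geq4}|U_{ek}|^2m_k\geq\frac{1-\sqrt R}{1.161\sqrt{\langle\tau\rangle}}\geq0.034\ \text{eV}\quad\text{at }2\sigma . \tag{31}
$$

This bounds the sterile contribution to $m_{2\beta}$ when the sterile Majorana phases are equal, which is automatic for $N=1$. Without an assumption on the phases, no lower bound holds for all $N$. Splitting each state into two of opposite CP parity cancels its contribution [21] and leaves $\mu$ unchanged. The scheme of Section VI can be realized in this way, or with Dirac neutrinos.

## VIII. Absolute Rates

Our scheme is not a global solution of the Gallium anomaly. It reduces all reactor rates by the factor $P_\infty$, whereas the measured ratio is $0.955^{+0.020}_{-0.019}$ for the CEA flux model [5]. This differs from the Gallium value by more than $3\sigma$. References [4,22] pointed out that additional states, or a broad state, do not cure this conflict, and our construction does not improve on 3+1 mixing in this respect. The normalization information in the Bugey and Chooz data used in Ref. [3] belongs to this class of constraints.

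We also expect the solar bound [23] and the cosmological difficulties of eV sterile neutrinos to persist. We have not analyzed accelerator $\nu_e$ data, some of which probe $L/E<0.75$ m/MeV.

## IX. Conclusions

We have extended the connection between short-baseline $\nu_e$ disappearance and the effective neutrino masses to any number of sterile neutrinos. The 3+1 relation (1) is a special case of the sum rule (3). The Gallium data give the bounds (29) and (31), and Eq. (30) gives the smallest mass compatible with an exactly flat reactor probability.

We have also constructed a CPT-conserving spectrum that fits the Gallium data, leaves the reactor spectral ratios unchanged, and has an expected KATRIN signal below $1\sigma$. These two classes of data, which are independent of flux predictions, therefore do not exclude vacuum oscillations as the origin of the anomaly. For general $N$, the exclusion must come from other data, chiefly the absolute reactor rates and solar neutrinos.

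The scheme can be tested directly in two ways. A source experiment with position resolution would see the survival probability fall from 0.95 to 0.81 between 0.1 and 0.75 m/MeV. A Tritium experiment with an absolute energy scale known to about 10 meV would find an endpoint 31 meV below the one inferred from the atomic masses.
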